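\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}

\title{A short proof of the supernoetherian property for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogalski, Sierra and Stafford proved that all subalgebras are finitely generated and noetherian in two kinds of algebra: twisted homogeneous coordinate rings of elliptic curves with infinite order automorphisms, and a localisation of the generic Sklyanin algebra. We give a short proof, in which the Riemann--Roch and Hilbert basis theorems replace the Artin--Stafford theory of noncommutative curves. The point is that these algebras are finitely generated $\kk[x]$-bimodules for every nonscalar element $x$.
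\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$, of any characteristic. Algebras and subalgebras are taken over $\kk$ and contain $1$, and noetherian means left and right noetherian. It is classical that the subalgebras of $\kk[t]$ are finitely generated \cite{Ga}, and there is a familiar reason for this: if $x$ is not a scalar, then $\kk[t]$ is a noetherian $\kk[x]$-module, and any subalgebra containing $x$ is a submodule. This note shows that the same argument, with bimodules in place of modules, proves the main theorem of Rogalski, Sierra and Stafford \cite{RSS}.

We first recall the algebras concerned. Given a projective variety $X$, an invertible sheaf $\sM$ and a $\kk$-automorphism $\sigma$ of $X$, put $\sM_0=\sO_X$ and $\sM_n=\sM\otimes\sigma^*\sM\otimes\cdots\otimes(\sigma^{n-1})^*\sM$. The \emph{twisted homogeneous coordinate ring} $B=B(X,\sM,\sigma)$ is the graded algebra with $B_n=H^0(X,\sM_n)$ and product
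\begin{equation}\label{product}
ab=a\otimes(\sigma^m)^*b\ \in\ H^0\bigl(X,\sM_m\otimes(\sigma^m)^*\sM_n\bigr)=B_{m+n}
\qquad (a\in B_m,\ b\in B_n).
\end{equation}
A $3$-dimensional Sklyanin algebra $S$ has a central element $g$ of degree $3$ for which $S/gS$ is a ring of this form. As in \cite{RSS}, it is understood that the underlying variety is a smooth elliptic curve.

\begin{theorem}[{\cite[Theorem~1.1]{RSS}}]\label{main}
Every subalgebra of each of the following algebras is finitely generated and noetherian:
\begin{enumerate}
\item $B(E,\sM,\sigma)$, for an elliptic curve $E$, any invertible sheaf $\sM$ and any automorphism $\sigma$ of infinite order;
\item $S[g^{-1}]_0$, for a $3$-dimensional Sklyanin algebra $S$ that is not a finite module over its centre.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. It obtains noetherianity of finitely generated graded subalgebras from Artin and Stafford \cite[Theorem~5.6]{AS}. It then stabilises, in turn, the graded quotient rings, the Hilbert polynomials and the associated invertible sheaves of an ascending chain of subalgebras, using the structure theory of \cite[Theorem~5.9 and Proposition~6.4]{AS}.

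The proof below needs no information about the structure of a subalgebra. For a nonzero $y\in B_d$ with $d\geq1$, a dimension count gives $B_n=yB_{n-d}+B_{n-d}y$ for $n\gg0$. So $B$ is a finitely generated module over the \emph{commutative} ring generated by left and right multiplication by $y$, and every subalgebra containing $y$ is a submodule. This gives finite generation, from which noetherianity follows formally.

Several ingredients have precedents. Moving divisors along infinite orbits is a basic technique of \cite{AS}. For one generator $y$ of the Jordan plane, the identity just stated is used by Sierra and Walton \cite[proof of Proposition~2.1]{SW}, who also prove a chain condition on two-sided ideals by means of a noetherian bimodule \cite[Section~6]{SW}. The passage to associated graded rings is taken from \cite{RSS}, and subalgebras of the form $\kk+I$ appear in Section~3 of that paper. What we have not found elsewhere is the use of the $\kk[x]$-bimodule structure to control all subalgebras containing $x$.

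Section~\ref{result} contains the proof, which also covers the more general statements \cite[Theorem~2.9 and Corollary~2.10]{RSS}. Section~\ref{comments} discusses the scope of the method.

\section{The result}\label{result}

By an \emph{elliptic algebra} we mean an $\NN$-graded algebra $S$ with a central non-zero-divisor $g\in S_e$, where $e\geq1$, such that $S/gS\cong B(E,\sL,\sigma)$ as graded algebras, with $E$ an elliptic curve and $\sigma$ of infinite order. A $3$-dimensional Sklyanin algebra is a domain with a nonzero central element $g\in S_3$ such that $S/gS\cong B(E,\sL,\sigma)$; see \cite[Theorem~2]{ATV}, \cite[(10.17)]{ASh} and \cite[Theorem~3.9]{ATV2}. It is a finite module over its centre if and only if $\sigma$ has finite order \cite[Theorem~7.1]{ATV2}. Hence the algebra $S$ of Theorem~\ref{main}(2) is elliptic, and this is all that we need to know about it. The two other families considered in \cite[Section~2]{RSS} are also elliptic.

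A \emph{filtration} of an algebra $A$ is a chain of subspaces $0=\Lambda_{-1}\subseteq\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ with union $A$, such that $1\in\Lambda_0$ and $\Lambda_m\Lambda_n\subseteq\Lambda_{m+n}$. An element $a\in\Lambda_n\smallsetminus\Lambda_{n-1}$ has \emph{degree} $n$, and its \emph{leading term} $\overline a$ is its image in the $n$th summand of $\gr A=\bigoplus\Lambda_n/\Lambda_{n-1}$. The following standard observation (compare \cite[Corollary~2.3]{RSS}) lets us treat both parts of Theorem~\ref{main} together.

\begin{lemma}\label{localise}
If $S$ is elliptic, then $A=S[g^{-1}]_0$ has a filtration with $\gr A\cong B(E,\sL_e,\sigma^e)$.
\end{lemma}

\begin{proof}
Take $\Lambda_n=S_{en}g^{-n}$. Multiplication by $g^n$ identifies $\Lambda_n$ with $S_{en}$ and its subspace $\Lambda_{n-1}$ with $gS_{e(n-1)}$. These identifications respect products because $g$ is central. Thus $\gr A\cong\bigoplus_n(S/gS)_{en}\cong B(E,\sL_e,\sigma^e)$.
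\end{proof}

\begin{defn}[{\cite[Definition~2.4]{RSS}}]
An algebra is \emph{supernoetherian} if all of its subalgebras are finitely generated and noetherian.
\end{defn}

The second requirement is redundant.

\begin{lemma}\label{redundant}
If every subalgebra of $A$ is finitely generated, then $A$ is supernoetherian.
\end{lemma}

\begin{proof}
Let $I$ be a proper right ideal of a subalgebra $R$. Then $\kk+I$ is a subalgebra, so it has finitely many generators $b_1,\dots,b_r$. After subtracting scalars we may assume that they lie in $I$. Every nonempty word in the $b_i$ belongs to $J=\sum b_iR\subseteq I$, and so $\kk+I=\kk+J$. As $I\cap\kk=0$, this forces $I=J$. Left ideals are treated symmetrically.
\end{proof}

All the geometry is contained in the next result.

\begin{proposition}\label{key}
Let $B=B(E,\sM,\sigma)$, where $E$ is an elliptic curve and $\sigma$ has infinite order. If $0\neq y\in B_d$ with $d\geq1$, then
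\[
B_n=yB_{n-d}+B_{n-d}\,y\qquad\text{for all } n\gg0.
\]
\end{proposition}

\begin{proof}
Let $D$ be the divisor of zeros of $y$. For $n\geq d$, let $D_n=\sigma^{-(n-d)}(D)$, which is the divisor of zeros of $(\sigma^{n-d})^*y$. A section of $\sM_n$ is divisible by a given nonzero section exactly when it vanishes on the divisor of that section. So \eqref{product} gives
\[
yB_{n-d}=H^0\bigl(E,\sM_n(-D)\bigr)\qquad\text{and}\qquad B_{n-d}\,y=H^0\bigl(E,\sM_n(-D_n)\bigr).
\]
If $D=0$ we are done. Otherwise $\mu=\deg\sM$ is positive, since $\deg D=d\mu$.

The automorphisms of $E$ fixing a given point form a finite group \cite[Theorem~III.10.1]{Si}, so no nontrivial power of $\sigma$ fixes a point. Hence, for points $p$ and $q$ of $D$, at most one integer $m$ satisfies $\sigma^m(p)=q$. It follows that $D$ and $D_n$ have disjoint supports for $n\gg0$, and then
\[
yB_{n-d}\cap B_{n-d}\,y=H^0\bigl(E,\sM_n(-D-D_n)\bigr).
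\]
By Riemann--Roch, an invertible sheaf of degree $h>0$ on $E$ has an $h$-dimensional space of sections. If also $n>2d$, we therefore obtain
\[
\dim\bigl(yB_{n-d}+B_{n-d}\,y\bigr)=2(n-d)\mu-(n-2d)\mu=n\mu=\dim B_n.\qedhere
\]
\end{proof}

Let $P=\kk[u,v]$ be the commutative polynomial ring. An element $x$ of an algebra $A$ makes $A$ into a $P$-module, which we denote by $A_{(x)}$, through
\[
u\cdot a=xa,\qquad v\cdot a=ax.
\]
The two operators commute because $A$ is associative. This is just $A$ regarded as a $\kk[x]$-bimodule. By the Hilbert basis theorem, submodules of finitely generated $P$-modules are finitely generated.

\begin{theorem}\label{general}
Let $A$ be a filtered algebra for which $\gr A$ is a graded subalgebra of $B=B(E,\sM,\sigma)$, where $E$ is an elliptic curve and $\sigma$ has infinite order. Then:
\begin{enumerate}
\item the $P$-module $A_{(x)}$ is finitely generated for every $x\in A\smallsetminus\kk$;
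\item $A$ is supernoetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $B_0=\kk$ we have $\Lambda_0=\kk$, so $y=\overline x$ has degree $d\geq1$. By Proposition~\ref{key} and induction on degree, the $P$-module $B_{(y)}$ is generated by the finite dimensional space $B_{\leq N}$, for some $N$. Its graded submodule $\gr A$ is therefore generated by finitely many leading terms $\overline a_1,\dots,\overline a_r$.

If $a\in A$ has degree $n$, then $\overline a$ is a linear combination of elements $y^i\,\overline a_l\,y^j$ with $(i+j)d+\deg a_l=n$. Subtracting the same combination of the $x^ia_lx^j$ from $a$ leaves an element of $\Lambda_{n-1}$. By induction on $n$, the elements $a_1,\dots,a_r$ generate $A_{(x)}$.

(2) Let $R\neq\kk$ be a subalgebra and choose $x\in R\smallsetminus\kk$. Then $R$ is a $P$-submodule of $A_{(x)}$, so by (1) we have $R=\sum_{l=1}^s\kk[x]\,r_l\,\kk[x]$ for some $r_1,\dots,r_s\in R$. In particular, $x,r_1,\dots,r_s$ generate $R$ as an algebra. Now apply Lemma~\ref{redundant}.
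\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1), apply Theorem~\ref{general} to $A=B$ with $\Lambda_n=B_{\leq n}$. For (2), and indeed for any elliptic algebra, apply it to the filtration of Lemma~\ref{localise}, noting that $\sigma^e$ has infinite order.
\end{proof}

For completeness we include the following consequence, which is deduced as in \cite[Corollary~2.10]{RSS}.

\begin{corollary}
Let $\sigma$ be an infinite order automorphism of an elliptic curve $E$. Any finitely generated graded subalgebra $R$ of $\kk(E)[t;\sigma]$ with $R_0=\kk$ is supernoetherian.
\end{corollary}

\begin{proof}
Choose generators $f_it^{n_i}$ of $R$ with $n_i\geq1$, and an effective divisor $F$ such that every $f_i$ lies in $H^0(E,\sO_E(F))$. All the generators then belong to
\[
\bigoplus_{n\geq0}H^0\bigl(E,\sO_E(F+\sigma^*F+\cdots+(\sigma^{n-1})^*F)\bigr)\,t^n\ \cong\ B(E,\sO_E(F),\sigma),
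\]
which is supernoetherian by Theorem~\ref{general}.
\end{proof}

\section{Questions and Comments}\label{comments}

The algebraic closure of $\kk$ is only a convenience. For a smooth, projective, geometrically connected curve of genus one over an arbitrary field, the equality in Proposition~\ref{key} can be checked after extending scalars. The proofs of Lemma~\ref{redundant} and Theorem~\ref{general} then apply unchanged.

On other curves automorphisms have periodic points, and the theorem fails \cite[Section~3]{RSS}. The argument still applies to a subalgebra as soon as one of its elements avoids those points.

\begin{proposition}\label{curves}
Let $B=B(X,\sM,\sigma)$, where $X$ is a smooth projective curve of genus $\gamma$ and $\deg\sM>0$. Suppose that a subalgebra $R\subseteq B$ contains a nonscalar element $x$ whose leading term vanishes at no periodic point of $\sigma$. Then $R$ is finitely generated and noetherian.
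\end{proposition}

\begin{proof}
Take any $w\in R\smallsetminus\kk$, and write $z=\overline w\in B_c$ and $y=\overline x\in B_d$. The zeros of $y$ have infinite orbits, so $z$ and $(\sigma^{n-d})^*y$ have no common zero for $n\gg0$. Sheaves of large degree $h$ have $h+1-\gamma$ independent sections, so the count in Proposition~\ref{key} gives $B_n=zB_{n-c}+B_{n-d}\,y$ for $n\gg0$. By induction on degree, $B$ is a finitely generated $P$-module under $u\cdot b=wb$ and $v\cdot b=bx$.

Taking $w=x$ shows, as before, that $R$ is finitely generated. If $I$ is a nonzero proper right ideal of $R$, take $0\neq w\in I$ instead. Then $I$ is a $P$-submodule, with generators $b_1,\dots,b_r$ say, and so $I=wR+\sum b_lR$. Left ideals are treated symmetrically.
\end{proof}

For example, in characteristic zero the Jordan plane is $B(\PP^1,\sO(1),\alpha)$ for an automorphism $\alpha$ with a single periodic point. In \cite[Question~3.1]{RSS} it is asked whether this ring has a finitely generated subalgebra that is not noetherian. By Proposition~\ref{curves}, the leading term of every nonscalar element of such a subalgebra would have to vanish at that point.

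It is conjectured in \cite[Conjecture~3.2]{RSS} that $B(X,\sL,\sigma)$ is supernoetherian whenever $X$ is an abelian variety, $\sL$ is ample and $\sigma$ preserves no nonempty proper subscheme. Lemma~\ref{redundant} reduces this to the finite generation of subalgebras. Our method goes no further as it stands. If $B_{(y)}$ is finitely generated for some homogeneous $y$ of positive degree, then $\dim B_n$ grows at most linearly, which is false when $\dim X\geq2$. For algebras of the size considered here, however, we do not know whether the bimodule condition is necessary as well as sufficient.

\begin{question}
Let $A$ be a supernoetherian domain of Gelfand--Kirillov dimension $2$. Is $A$ a finitely generated $\kk[x]$-bimodule for every $x\in A\smallsetminus\kk$?
\end{question}

\begin{thebibliography}{ATV2}

\bibitem[ASh]{ASh}
M.~Artin and W.~F. Schelter, \emph{Graded algebras of global dimension $3$}, Adv. Math. \textbf{66} (1987), 171--216.

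\bibitem[AS]{AS}
M.~Artin and J.~T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[ATV]{ATV}
M.~Artin, J.~Tate and M.~Van~den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Progr. Math., vol.~86, Birkh\"auser, Boston, 1990, 33--85.

\bibitem[ATV2]{ATV2}
M.~Artin, J.~Tate and M.~Van~den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[Ga]{Ga}
D.~Gale, \emph{Subalgebras of an algebra with a single generator are finitely generated}, Proc. Amer. Math. Soc. \textbf{8} (1957), 929--930.

\bibitem[RSS]{RSS}
D.~Rogalski, S.~J. Sierra and J.~T. Stafford, \emph{Algebras in which every subalgebra is noetherian}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2983--2990; arXiv:1112.3869.

\bibitem[SW]{SW}
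S.~J. Sierra and C.~Walton, \emph{Maps from the enveloping algebra of the positive Witt algebra to regular algebras}, Pacific J. Math. \textbf{284} (2016), 475--509; arXiv:1508.05294.

\bibitem[Si]{Si}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Graduate Texts in Math., vol.~106, Springer, 2009.

\end{thebibliography}

\end{document}
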